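\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Affine Moser--Trudinger inequalities via second differences]
{A short proof of the affine fractional\\ Moser--Trudinger inequality via second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the affine fractional Moser--Trudinger
inequality of Dom\'inguez, Li, Tikhonov, Yang, and Yuan on $B^{n/r}_{r,n}$, with
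explicit constants that are uniform in $r\in(n,\infty)$. The affine invariant comes
from averaging the function over dilates of its own Besov polar projection body. The
Bourgain--Brezis--Mironescu factor $(1-\frac nr)^{1/n}$ comes from Clarkson's
inequality. No P\'olya--Szeg\H{o} inequality, wavelets, or interpolation are needed.
The same estimate gives the affine fractional Morrey inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Affine and fractional Moser--Trudinger inequalities: An overview}

By the work of Trudinger \cite{Trudinger} and Moser \cite{Moser}, every $f\in W^1_n$
whose support has finite positive measure satisfies\footnote{Functions are real-valued
and defined on $\R^n$, where $n\ge2$ as in \cite{DLTYY}. We write $p'=\frac p{p-1}$,
$\|\cdot\|_p$ for the $L^p$ norm, $\fint_E=\frac1{|E|}\int_E$, and $\omega_n$ for the
volume of the unit ball $B^n$.}
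\begin{equation}\label{MT}\tag{MT}
\frac1{|\supp f|}\int_{\R^n}
\bigg[\exp\bigg(\Big(\frac{C|f(x)|}{\|\nabla f\|_n}\Big)^{n'}\bigg)-1\bigg]\,dx\le A,
\end{equation}
where $C$ and $A$ are positive dimensional constants. This is the endpoint $p=n$ of the
Sobolev inequality for $W^1_p$.

For $p<n$, Zhang \cite{Zhang} and Lutwak--Yang--Zhang \cite{LYZ} replaced
$\|\nabla f\|_p$ in the Sobolev inequality by a smaller, affine invariant quantity,
built from the volume of the polar projection body $\Pi^*_pf$.
Cianchi--Lutwak--Yang--Zhang \cite{CLYZ} did the same for \eqref{MT}. In another
direction, Bourgain--Brezis--Mironescu \cite{BBM} found that the Sobolev constant of
the fractional space $W^{s,p}$, $p<n$, decays like $(1-s)^{1/p}$ as $s\to1-$. Haddad
and Ludwig \cite{HL1,HL2} combined the affine and fractional refinements in the range
$sp<n$.

The critical case was reached by Dom\'inguez, Li, Tikhonov, Yang, and Yuan
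\cite{DLTYY}. Let $\Delta_hf(x)=f(x+h)-f(x)$. For $s\in(0,1)$ and $p,q\in[1,\infty)$,
their \emph{Besov polar projection body} is
\begin{equation}\label{Body}
\Pi^{*,s}_{p,q}f=\bigg\{\xi\in\R^n:\
\int_0^\infty t^{-sq}\|\Delta_{t\xi}f\|_p^q\,\frac{dt}t\le1\bigg\},
\end{equation}
and their affine energy is
\begin{equation*}
\G_r(f)=\Big(1-\frac nr\Big)^{\frac1n}\big|\Pi^{*,n/r}_{r,n}f\big|^{-\frac1r},
\qquad r>n.
\end{equation*}
Their main theorem \cite[Theorem 1.8]{DLTYY} provides a dimensional constant $c_n$ and
an absolute constant $A$ such that
\begin{equation}\label{Main}\tag{DLTYY}
\frac1{|\supp f|}\int_{\R^n}
\bigg[\exp\bigg(\Big(\frac{|f(x)|}{\beta\,\omega_n^{1/r}\G_r(f)}\Big)^{n'}\bigg)-1\bigg]
\,dx\le A
\end{equation}
whenever $\beta>c_n$, $r>n$, $f\in B^{n/r}_{r,n}$, and $0<|\supp f|<\infty$. The factor
$(1-\frac nr)^{1/n}$ is the delicate point. Because of it, the affine version of
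\eqref{MT} is recovered, up to constants, as $r\to n+$; see
\cite[Theorems 1.10 and 1.15]{DLTYY}. Those comparison results are separate from
\eqref{Main}, and we neither use nor reprove them.

\subsection{Main results}

Our aim is to derive \eqref{Main} directly from the definition \eqref{Body}.

\subsubsection{\textbf{The case $sp=n$}}

\begin{thm}\label{ThmMT}
Let $2\le n<r<\infty$, and let $f\in B^{n/r}_{r,n}$ with $V=|\supp f|\in(0,\infty)$.
Then $0<\G_r(f)<\infty$ and, for every $\lambda\ge36\,\G_r(f)$,
\begin{equation}\label{Exp}
\frac1V\int_{\R^n}\bigg[\exp\bigg(\Big(\frac{|f(x)|}{\lambda}\Big)^{n'}\bigg)-1\bigg]
\,dx\le3.
\end{equation}
In particular, \eqref{Main} holds with $c_n=36\max\{1,\omega_n^{-1/n}\}$ and $A=3$.
\end{thm}

We have not tried to optimize the numerical constants.

\subsubsection{\textbf{The case $sp>n$}}
Changing the last application of H\"older's inequality gives the affine fractional
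Morrey inequality \cite[(1.22)]{DLTYY}, again with an explicit constant.

\begin{thm}\label{ThmM}
Let $2\le n<p<\infty$, $s\in(\frac np,1)$, and $\gamma=\frac sn-\frac1p$. If
$f\in W^{s,p}$ and $V=|\supp f|\in(0,\infty)$, then
\begin{equation*}
\|f\|_\infty\le20\,\gamma^{-\frac1{p'}}\,V^{\gamma}\,(1-s)^{\frac1p}\,
\big|\Pi^{*,s}_{p,p}f\big|^{-\frac sn}.
\end{equation*}
\end{thm}

\subsubsection{\textbf{An approach via second differences}}
The proof of \eqref{Main} in \cite{DLTYY}, the only one we know of, has two parts. The
first reduces to radial functions. It uses the Riesz rearrangement inequality,
anisotropic moduli of smoothness, and dual mixed volumes. The second proves a Euclidean
embedding by wavelets, and extracts the factor $(1-\frac nr)^{1/n}$ by real
interpolation.

We replace each part by a lemma of a few lines about the second difference
\begin{equation*}
\delta_hf(x)=f(x+h)+f(x-h)-2f(x).
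\end{equation*}
The error made in replacing $f$ by its averages over translates of a symmetric set is
an average of second differences. The resulting estimate (Lemma \ref{LemAverage}) has a
constant that does not depend on the shape of the set. It can therefore be applied to
dilates of $\Pi^{*,s}_{p,q}f$ itself, and no reduction to radial functions is needed.

Next, second differences are small when $s$ is close to $1$. Indeed, in the norm of
$L^q(t^{-sq-1}dt)$, the two sides of the triangle inequality
$\|\Delta_{2t\xi}f\|_p\le2\|\Delta_{t\xi}f\|_p$ have ratio exactly $2^{s-1}$. So this
inequality is almost an equality, and the uniform convexity of $L^p$ forces consecutive
increments of $f$ to be close to each other (Lemma \ref{LemClarkson}).

\subsubsection{\textbf{Origins of the techniques and related work}}
The ingredients are classical, and our contribution is their combination. Estimates of
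rearrangements by moduli of continuity go back to Ul'yanov; see Kolyada \cite{Kolyada},
Mart\'in--Milman \cite{MM}, and Mart\'in \cite{Martin}. Lemma \ref{LemAverage} is a
variant of these for an arbitrary symmetric set. Kolyada and Lerner \cite{KL} used such
estimates to give an elementary proof of the Bourgain--Brezis--Mironescu inequality.
Lemma \ref{LemClarkson} is an integrated, directional form of the sharp reverse
Marchaud inequality, for which see Dai--Ditzian--Tikhonov \cite{DDT}. The idea of
deriving that inequality from the convexity of the norm is in Ditzian--Prymak
\cite{DP}. The lemma takes the place of the comparison between wavelet and Besov norms
in \cite[Section 4]{DLTYY}. The polar projection body is already used as a test body in
\cite{HL1,HL2}. The final passage from oscillations to exponential integrability is
standard; see \cite{BMR}.

Among later works, Bullion-Gauthier \cite{BG} obtains subcritical affine Sobolev
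inequalities without symmetrization, by putting $f$ in an optimal $\mathrm{SL}(n)$
position. Le and Wei \cite{LW} determine the sharp Moser--Trudinger coefficient on
$W^{n/r,r}$, including its affine version. There the order of exponential integrability
is $r'$, whereas \eqref{Main} has the larger order $n'$.

\section{Background}

\subsection{Rearrangements}
For $f\in L^p$, let $f^*$ be the non-increasing rearrangement of $|f|$ on $(0,\infty)$.
We need only the following textbook facts \cite[Chapter 2]{BS}. The functions $|f|$ and
$f^*$ are equimeasurable, and
\begin{equation}\label{DoubleStar}
f^{**}(u):=\frac1u\int_0^uf^*(v)\,dv=\sup_{|E|=u}\fint_E|f|,\qquad u>0.
\end{equation}
Moreover, $f^{**}$ is non-increasing, $f^*\le f^{**}$, and $f^{**}(0+)=\|f\|_\infty$.
We will work with the oscillation
\begin{equation*}
O_f(u)=f^{**}(u)-f^{**}(2u)\ge0.
\end{equation*}

\subsection{Besov norms and Besov polar projection bodies}\label{SectionBodies}
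Let $s\in(0,1)$ and $1\le q\le p<\infty$. As in \cite{DLTYY}, $B^s_{p,q}$ consists of
those $f\in L^p$ for which
\begin{equation*}
\|f\|_{B^s_{p,q}}^q=\int_0^\infty t^{-sq}
\bigg(\fint_{B^n}\|\Delta_{t\xi}f\|_p^p\,d\xi\bigg)^{\frac qp}\frac{dt}t<\infty.
\end{equation*}
By Fubini's theorem, $B^s_{p,p}=W^{s,p}$.

Let $f\in B^s_{p,q}$, and denote the integral in \eqref{Body} by $I(\xi)$. Since
$\|\Delta_{-h}f\|_p=\|\Delta_hf\|_p$, a change of variables gives
\begin{equation}\label{Scaling}
I(a\xi)=|a|^{sq}I(\xi),\qquad a\in\R\setminus\{0\}.
\end{equation}
Hence $K=\Pi^{*,s}_{p,q}f=\{I\le1\}$ is \emph{symmetric}, that is, $K=-K$. It is closed,
by Fatou's lemma and the continuity of translations in $L^p$. Since $q\le p$, Jensen's
inequality gives $\fint_{B^n}I\le\|f\|^q_{B^s_{p,q}}<\infty$. Thus the sets
$jK=\{I\le j^{sq}\}$, $j=1,2,\dots$, cover almost all of $B^n$, and so $|K|>0$.

Nothing else about the geometry of $K$ will be used. For the moment we allow
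$|K|=\infty$, in which case negative powers of $|K|$ are read as $0$.

\section{Second differences and Besov polar projection bodies}

Both theorems follow from a single estimate.

\begin{prop}\label{PropKey}
Let $s\in(0,1)$, $2\le p<\infty$, $1\le q\le p$, and $f\in B^s_{p,q}$. Then
\begin{equation}\label{Key}
\bigg(\int_0^\infty\big[u^{\frac1p-\frac sn}\,O_f(u)\big]^q\,\frac{du}u\bigg)^{\frac1q}
\le3\,n^{\frac1q}\,(1-s)^{\frac1p}\,\big|\Pi^{*,s}_{p,q}f\big|^{-\frac sn}.
\end{equation}
\end{prop}

These assumptions are in force throughout the section, and $K=\Pi^{*,s}_{p,q}f$. We
first prove the two lemmas announced in the introduction.

\begin{lem}\label{LemAverage}
Let $u>0$, and let $L$ be a symmetric measurable set with $|L|=2u$. Then
\begin{equation*}
u^{\frac1p}\,O_f(u)\le\frac12\fint_L\|\delta_hf\|_p\,dh.
\end{equation*}
\end{lem}

\begin{proof}
Since $L=-L$, we have
\begin{equation*}
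f(x)=\fint_{x+L}f-\frac12\fint_L\delta_hf(x)\,dh.
\end{equation*}
By \eqref{DoubleStar}, the first term on the right is at most $f^{**}(2u)$ in absolute
value. If $|E|=u$, then Fubini's theorem and H\"older's inequality give
\begin{equation*}
\fint_E|f|\le f^{**}(2u)+\frac12\fint_L\fint_E|\delta_hf(x)|\,dx\,dh
\le f^{**}(2u)+\frac{u^{-1/p}}2\fint_L\|\delta_hf\|_p\,dh.
\end{equation*}
Take the supremum over $E$.
\end{proof}

\begin{lem}\label{LemClarkson}
For every $\xi\in K$,
\begin{equation*}
J(\xi):=\int_0^\infty t^{-sq}\|\delta_{t\xi}f\|_p^q\,\frac{dt}t
\le(2^p-2^{sp})^{\frac qp}.
\end{equation*}
\end{lem}

\begin{proof}
Since $p\ge2$, all real $a,b$ satisfy Clarkson's inequality \cite{Clarkson}
\begin{equation*}
|a+b|^p+|a-b|^p\le\big(|a+b|^2+|a-b|^2\big)^{\frac p2}
=2^p\Big(\frac{a^2+b^2}2\Big)^{\frac p2}\le2^{p-1}\big(|a|^p+|b|^p\big).
\end{equation*}
Take $a=f(x+h)-f(x)$ and $b=f(x)-f(x-h)$, and integrate in $x$. This gives
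\begin{equation}\label{Clarkson}
\|\Delta_{2h}f\|_p^p+\|\delta_hf\|_p^p\le2^p\|\Delta_hf\|_p^p.
\end{equation}
Since $q\le p$, the expression $(|y|^{p/q}+|z|^{p/q})^{q/p}$ is a norm on $\R^2$.
Minkowski's integral inequality for this norm, followed by \eqref{Clarkson}, yields
\begin{equation*}
\Big(I(2\xi)^{\frac pq}+J(\xi)^{\frac pq}\Big)^{\frac qp}
\le\int_0^\infty t^{-sq}
\Big(\|\Delta_{2t\xi}f\|_p^p+\|\delta_{t\xi}f\|_p^p\Big)^{\frac qp}\frac{dt}t
\le2^qI(\xi).
\end{equation*}
Now $I(2\xi)=2^{sq}I(\xi)$ by \eqref{Scaling}, and $I(\xi)\le1$. Therefore
\begin{equation*}
J(\xi)^{\frac pq}\le(2^p-2^{sp})\,I(\xi)^{\frac pq}\le2^p-2^{sp}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropKey}]
Let $L=K\cap RB^n$, with $R$ so large that $|L|>0$. For $t>0$, apply Lemma
\ref{LemAverage} to the set $tL$, so that $u=t^n|L|/2$. By Jensen's inequality,
\begin{equation*}
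\big[u^{\frac1p-\frac sn}\,O_f(u)\big]^q
\le2^{-q}\Big(\frac2{|L|}\Big)^{\frac{sq}n}
\fint_Lt^{-sq}\|\delta_{t\xi}f\|_p^q\,d\xi.
\end{equation*}
Integrate against $\frac{du}u=n\frac{dt}t$. By Fubini's theorem and Lemma
\ref{LemClarkson}, the left-hand side of \eqref{Key} is at most
\begin{equation*}
\frac{n^{1/q}}2\Big(\frac2{|L|}\Big)^{\frac sn}
\bigg(\fint_LJ(\xi)\,d\xi\bigg)^{\frac1q}
\le n^{\frac1q}\,2^{\frac sn}\big(1-2^{-(1-s)p}\big)^{\frac1p}\,|L|^{-\frac sn}.
\end{equation*}
Finally, use $2^{s/n}\le2$, $1-2^{-(1-s)p}\le(1-s)p$, and $p^{1/p}\le\frac32$, and let
$R\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{ThmMT} and \ref{ThmM}}

\subsection{Proof of Theorem \ref{ThmMT}}
We know from Section \ref{SectionBodies} that $\G_r(f)<\infty$. Apply Proposition
\ref{PropKey} with $p=r$, $q=n$, and $s=\frac nr$, so that the power of $u$ disappears.
Since $x^{1/x}\le e^{1/e}<\frac32$ for all $x>0$, we have $n^{1/n}\le\frac32$ and
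\begin{equation*}
(1-s)^{\frac1r-\frac1n}=\big[(1-s)^{-(1-s)}\big]^{\frac1n}
\le\Big(\frac32\Big)^{\frac12}\le\frac43.
\end{equation*}
Consequently,
\begin{equation}\label{Critical}
\bigg(\int_0^\infty O_f(v)^n\,\frac{dv}v\bigg)^{\frac1n}\le6\,\G_r(f).
\end{equation}

For $v\ge V$ we have $f^{**}(v)=\|f\|_1/v$, and hence $f^{**}(v)=2\,O_f(v)$. So, for
$0<u\le V$, monotonicity and telescoping give
\begin{equation}\label{Telescope}
\begin{split}
f^{**}(u)\log2\le\int_{u/2}^uf^{**}(v)\,\frac{dv}v
&=\int_{u/2}^VO_f(v)\,\frac{dv}v+\int_V^{2V}f^{**}(v)\,\frac{dv}v\\
&\le2\int_{u/2}^{2V}O_f(v)\,\frac{dv}v.
\end{split}
\end{equation}
Since $2/\log2<3$, H\"older's inequality and \eqref{Critical} yield
\begin{equation*}
f^*(u)\le f^{**}(u)\le18\,\G_r(f)\Big(\log\frac{4V}u\Big)^{\frac1{n'}},
\qquad 0<u\le V.
\end{equation*}
In particular $\G_r(f)>0$, because $f\ne0$. If $\lambda\ge36\,\G_r(f)$, then
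$(f^*(u)/\lambda)^{n'}\le\frac12\log\frac{4V}u$. By equimeasurability, the left-hand
side of \eqref{Exp} is therefore at most
\begin{equation*}
\frac1V\int_0^V\bigg[\Big(\frac{4V}u\Big)^{\frac12}-1\bigg]\,du=3.
\end{equation*}

Lastly, $\omega_n^{1/r}\ge\min\{1,\omega_n^{1/n}\}$ for every $r>n$. Hence the choice
$\lambda=\beta\,\omega_n^{1/r}\G_r(f)$ is admissible whenever
$\beta\ge36\max\{1,\omega_n^{-1/n}\}$, which proves \eqref{Main}. \qed

\subsection{Proof of Theorem \ref{ThmM}}
Estimate \eqref{Telescope} holds for any integrable $f$ that vanishes outside a set of
measure $V$. Let $u\to0+$ there, and apply H\"older's inequality and Proposition
\ref{PropKey} with $q=p$. We obtain
\begin{align*}
\|f\|_\infty
&\le3\bigg(\int_0^{2V}v^{\gamma p'}\,\frac{dv}v\bigg)^{\frac1{p'}}
\bigg(\int_0^\infty\big[v^{-\gamma}O_f(v)\big]^p\,\frac{dv}v\bigg)^{\frac1p}\\
&\le9\,n^{\frac1p}\,(\gamma p')^{-\frac1{p'}}(2V)^\gamma\,(1-s)^{\frac1p}\,
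\big|\Pi^{*,s}_{p,p}f\big|^{-\frac sn}.
\end{align*}
It remains to note that $p'>1$ and
$9\,n^{1/p}\,2^\gamma\le9\cdot\frac32\cdot\sqrt2<20$. \qed

\end{document}
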